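\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\PCSM}{\textsc{(PCSM)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ones}{ones}
\DeclareMathOperator{\diag}{diag}

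\title{A Deterministic $(1-1/\e)$-Approximation for Submodular Maximization\\ with Mixed Packing and Covering Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a monotone submodular function under $p$ packing and $c$ covering constraints. For constant $p$ and $c$, Mizrachi, Schwartz, Spoerhase and Uniyal gave a randomized $(1-1/\e-\eps)$-approximation that runs in time $n^{\mathrm{poly}(1/\eps)}$, satisfies the packing constraints, and meets a $1-\eps$ fraction of each covering requirement. We obtain the same feasibility guarantee with a \emph{deterministic} algorithm whose ratio is \emph{exactly} $1-1/\e$ and whose running time is $n^{O((p+c)/\eps)}$. The ratio is optimal, and under the exponential time hypothesis so is the dependence of the exponent on $\eps$. In particular, we get a deterministic $(1-1/\e)$-approximation for $p$ knapsack constraints in time $n^{O(p)}$, which extends Sviridenko's theorem for one knapsack. The ratio $1-1/\e$ carries over to several objectives and, with randomization, to an additional matroid constraint. Our main tool is a rounding procedure based on the Lov\'asz extension, whose loss beyond the factor $1-1/\e$ is only the value of $O(p+c)$ single elements.
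\end{abstract}

\section{Introduction}

A function $f:2^{\cN}\to\R_+$ is \emph{submodular} if the gain $f(S\cup\{\ell\})-f(S)$ from an element $\ell\notin S$ never increases as $S$ grows, and \emph{monotone} if this gain is never negative. Such functions model coverage and representativeness, for instance in data summarization. Budgets on the selected set lead to packing constraints, while quotas, such as a minimum amount of text on each topic, lead to covering constraints.

The problem that combines the two was introduced by Mizrachi, Schwartz, Spoerhase and Uniyal~\cite{MSSU} under the name \textsc{Packing-Covering Submodular Maximization} \PCSM. An instance consists of a monotone submodular $f:2^{\cN}\to\R_+$ on $n$ elements and matrices $\bP\in\R_+^{p\times n}$ and $\bC\in\R_+^{c\times n}$, and asks for
\[
\max\{f(S): S\subseteq\cN,\ \bP\one_S\le\one_p,\ \bC\one_S\ge\one_c\}.
\]
The instance is promised to be feasible, and $O$ denotes an optimal solution. We call $S$ \emph{$\eps$-feasible} if $\bP\one_S\le\one_p$ and $\bC\one_S\ge(1-\eps)\one_c$. For constant $p$ and $c$, the main theorem of~\cite{MSSU} is a randomized algorithm that finds an $\eps$-feasible set of value at least $(1-1/\e-\eps)f(O)$ in time $n^{\mathrm{poly}(1/\eps)}$. Adamczyk {\em et al.}~\cite{AAMPZ} recently treated several additional matroids when the linear constraints are loose, but we know of no improvement for \PCSM\ itself.

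The loss of $\eps$ in the ratio and the use of randomness are already present when $c=0$. The ratio $1-1/\e$ is attained deterministically for a cardinality constraint~\cite{NWF} and for one knapsack~\cite{Svi}. For constant $p\ge2$, Kulik, Shachnai and Tamir~\cite{KST} obtain $1-1/\e-\eps$ with randomization, and Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ} do so with an additional matroid. That ratio was known deterministically given an exact oracle for the multilinear extension~\cite{KST}, or when all elements are small relative to the budgets~\cite{AG}. For general instances, a deterministic ratio of $1/\e-\eps$ is given in~\cite{MSSU}. The recent derandomizations in~\cite{BF1,BF2,CGLSZ} concern one matroid or one knapsack, and they also lose $\eps$.

\medskip
\noindent\textbf{Our Results:}
We remove both the loss and the randomness, and we make the exponent of the running time linear in $1/\eps$. Throughout, $\eps\in(0,1)$ and $p+c\geq 1$. Running times omit a factor polynomial in the input length, and $O(\cdot)$ hides only absolute constants.

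\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \PCSM\ with running time $n^{O((p+c)/\eps)}$ whose output $S$ satisfies: $(1)$ $f(S)\ge(1-1/\e)f(O)$; and $(2)$ $\bP\one_S\le\one_p$ and $\bC\one_S\ge(1-\eps)\one_c$.
\end{theorem}

\noindent Each part of the statement meets a known lower bound.
\begin{enumerate}
\item With polynomially many value queries, no constant ratio above $1-1/\e$ is possible even for a cardinality constraint~\cite{NW}.
\item Some violation is necessary, since exact feasibility is NP-hard for $p=c=1$~\cite{MSSU}.
\item Under the exponential time hypothesis (ETH), an $\eps$-feasible set cannot be found in time $n^{o(1/\eps)}$, even for $p=3$ and $c=1$~\cite{MSSU}. Theorem~\ref{thm:main} matches this bound.
\item The product $p/\eps$ is necessary up to logarithmic factors. With $c=1$, binary search on the covering requirement turns our algorithm into a $(1-\eps)$-approximation for $p$-dimensional knapsack. Under Gap-ETH, for large $p$ and $\eps$ below a constant times $1/\log p$, this requires an exponent of $\Omega((p/\eps)/\log^2(p/\eps))$~\cite{DKM}.
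\end{enumerate}

When $c=0$ we may take $\eps=1/2$, and no error parameter remains. To our knowledge, the following ratio was not known for any $p\ge2$, even with randomization.

\begin{corollary}
Monotone submodular maximization under $p$ knapsack constraints has a deterministic $(1-1/\e)$-approximation that runs in time $n^{O(p)}$.
\end{corollary}

We also strengthen the two extensions in~\cite{MSSU}, both of which are randomized there and have ratio $1-1/\e-\eps$. In the first, feasible solutions must also be independent in a matroid $\cM$.

\begin{theorem}\label{thm:matroid}
For \PCSM\ with a matroid constraint, a randomized algorithm running in time $n^{O((p+c)/\eps)}$ finds, with high probability, an independent $\eps$-feasible set of value at least $(1-1/\e)f(O)$. For every $\delta>0$, the ratio $1-1/\e-\delta$ is achieved deterministically in time $2^{O(1/\delta)}n^{O((p+c)/\eps)}$.
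\end{theorem}

We do not obtain determinism and the exact ratio together in this setting. As far as we know, that is open even for a matroid with no other constraints. The second extension has $t$ monotone submodular objectives $f_1,\dots,f_t:2^{\cN}\to\R_+$ and asks for an approximate Pareto set.

\begin{theorem}\label{thm:multi}
In deterministic time $n^{O((p+c)/\eps+t(p+c+t))}$ one can compute a list of $\eps$-feasible sets such that, for every feasible set $O$, some $S$ in the list satisfies $f_k(S)\ge(1-1/\e)f_k(O)$ for all $k\in[t]$.
\end{theorem}

Finally, in a special case singled out in~\cite{MSSU}, no violation is needed at all.

\begin{theorem}\label{thm:card}
Under one cardinality constraint and one covering constraint, a deterministic polynomial time algorithm finds a feasible set of value at least $(1-1/\e)f(O)$.
\end{theorem}

The violation-free algorithm of~\cite{MSSU} for this case has ratio $0.353$ and takes pseudo-polynomial time. A reduction in the same paper converts a ratio $\alpha$ here into a ratio $3-2\alpha$ for hard-capacitated $k$-median with two client--facility distances. Theorem~\ref{thm:card} therefore improves the latter from $2.294$ to $1+2/\e<1.736$.

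\medskip
\noindent\textbf{Our Techniques:}
Suppose that after guessing the $h$ most valuable elements of $O$, every other element has marginal value at most $\tau$, where the guessed elements are worth $h\tau$. They are collected in full rather than at the rate $1-1/\e$, which leaves a surplus of $h\tau/\e$. As in the single knapsack case~\cite{KMN,Svi}, this surplus pays for the loss of a bounded number of elements. It cannot pay for the deviations of randomized rounding, which grow with $|O|$. We therefore need a rounding whose additional loss is $O((p+c)\tau)$.

For this we replace the multilinear extension by the Lov\'asz extension. Being convex, it lets us pass to a point with $O(p+c)$ fractional coordinates without losing value or changing any constraint. At such a point it is within $O((p+c)\tau)$ of the value of an actual set. We maintain a point of this kind throughout a greedy process. To respect the covering constraints, the process does not build a solution up from the empty set. It starts at a feasible fractional point $x$, imposes $x$ as a lower bound, and gradually lowers this bound while concentrating the released mass on few elements. It may be viewed as a deterministic, constraint-preserving version of the Poisson clock argument of Calinescu {\em et al.}~\cite{CCPV}. The steps are scheduled by Blackwell's approachability rule~\cite{Bla}, and $x$ is found by the round-or-cut method~\cite{CFLP}.

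The exponent $O((p+c)/\eps)$ comes from a new enumeration. We show that giving up $O(p)$ elements of $O$, which carry little of any covering constraint, frees enough room in all packing constraints to absorb the error of Beck--Fiala rounding~\cite{BeF}.

With a matroid we use local search on the Lov\'asz extension of the potential of Buchbinder and Feldman~\cite{BF1}, which builds on that of Filmus and Ward~\cite{FW}. Bruggmann and Zenklusen~\cite{BZ} earlier used the Lov\'asz extension to analyze local optima among the vertices of a polytope.

\section{Preliminaries}

Functions and matroids are accessed by value and independence oracles. All numbers, including oracle answers, are rationals of polynomial length. We write $f(\ell\mid S)=f(S\cup\{\ell\})-f(S)$, and $\bA_i(S)=\sum_{\ell\in S}\bA_{i,\ell}$ for a matrix $\bA$. The norm $\|\cdot\|$ is Euclidean, and $\one_\ell$ is the unit vector of an element $\ell$.

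A \emph{unit function} is a monotone submodular $g$ with $g(\varnothing)=0$ and $g(\{\ell\})\le1$ for all $\ell$. A matrix is \emph{light} if each of its columns has $\ell_1$-norm at most $1$. For $y\in[0,1]^{\cN}$ let $\ones(y)=\{\ell:y_\ell=1\}$ and $\supp(y)=\{\ell:y_\ell>0\}$. We say that $y$ is \emph{$m$-fractional} if at most $m$ of its coordinates lie in $(0,1)$.

The Lov\'asz extension of a unit function $g$ is $\hat g(y)=\int_0^1 g(\{\ell:y_\ell\ge\sigma\})\,d\sigma$. It is monotone in $y$, and for $m$-fractional $y$,
\begin{equation}\label{eq:sandwich}
g(\ones(y))\le\hat g(y)\le g(\supp(y))\le g(\ones(y))+m.
\end{equation}
Order the elements as $\ell_1,\dots,\ell_n$ by non-increasing $y$, breaking ties arbitrarily, and let $w_{\ell_i}=g(\ell_i\mid\{\ell_1,\dots,\ell_{i-1}\})$. We call $w$ a \emph{greedy vector} of $g$ at $y$. It satisfies~\cite{Lov}
\begin{equation}\label{eq:greedy}
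\hat g(y)=\ip{w}{y}\qquad\text{and}\qquad \hat g(y')\ge\ip{w}{y'}\quad\text{for all }y'\in[0,1]^{\cN}.
\end{equation}

Let $\cP(\cM)$ be the independence polytope of a matroid $\cM$. In polynomial time one can test membership in $\cP(\cM)$, and find a vertex maximizing a linear function over its intersection with given linear constraints~\cite{GLS}. If there are $d$ such constraints, that vertex lies on a face of $\cP(\cM)$ of dimension at most $d$. We use this together with the following result.

\begin{theorem}[Grandoni {\em et al.}~\cite{GRSZ}]\label{thm:face}
Every point on a $d$-dimensional face of $\cP(\cM)$ is $2d$-fractional.
\end{theorem}

The next lemma is the Beck--Fiala argument~\cite{BeF}, adapted to matroids as in~\cite{KLS}. Section~\ref{sec:main} needs it only for the free matroid, where $\cP(\cM)=[0,1]^{\cN}$.

\begin{lemma}\label{lem:bf}
Given $y\in\cP(\cM)$ and a light matrix $\bA$, one can find in polynomial time an independent set $S$ with $\ones(y)\subseteq S\subseteq\supp(y)$ and $\|\bA(\one_S-y)\|_\infty\le2$.
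\end{lemma}
\begin{proof}
Suppose $y$ has $r>0$ fractional coordinates. Call a row active if its $\ell_1$-norm on these coordinates exceeds $2$. Fewer than $r/2$ rows are active. Take the face of $\cP(\cM)$ that fixes the integral coordinates of $y$, add equations fixing the values of the active rows, and move $y$ to a vertex of the resulting polytope. By Theorem~\ref{thm:face}, fewer than $r$ coordinates remain fractional. Repeat until $y$ is integral. A row keeps its value while it is active, and changes by at most $2$ in total afterwards.
\end{proof}

\section{A Deterministic Algorithm for the \PCSM\ Problem}\label{sec:main}

We work with $t$ objectives from the start, so that Theorem~\ref{thm:main} is the case $t=1$ of Theorem~\ref{thm:multi}. Truncating the entries of $\bC$ at $1$ affects neither feasibility nor $\eps$-feasibility, so we assume they are at most $1$. Set
\[
d=p+c,\qquad \theta=\eps/11,\qquad \kappa=4d+2t+4,\qquad h=3(14p+\kappa).
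\]

\subsection{Preprocessing: Enumeration with Slack}\label{sec:pre}

A \emph{guess} is a pair $(E,D)$ of disjoint subsets of $\cN$ with $|E|\le th+(2c+10p)/\theta$ and $|D|\le14p$. The elements of $E$ are taken. Those of $D$ are given up, and the room they would occupy is reserved for rounding errors. Given a guess, let $\tau_k=f_k(E)/h$ and $Z=\{j:\bC_j(E)<1\}$. The \emph{residual ground set} $\tN$ consists of all $\ell\notin E\cup D$ such that
\begin{equation}\label{eq:filter}
f_k(\ell\mid E)\le\tau_k\ \text{ for all }k,\qquad
\sum_{i=1}^p\frac{\bP_{i,\ell}}{\bP_i(D)}\le\frac16,\qquad
\sum_{j\in Z}\bC_{j,\ell}\le\theta .
\end{equation}
Here and below, $0/0=0$ and $a/0=\infty$ for $a>0$.

\begin{defn}\label{def:correct}
A guess $(E,D)$ is \emph{correct} for a feasible set $O$ if: $(1)$ $E\cup D\subseteq O$; $(2)$ the set $\tO=O\setminus(E\cup D)$ is contained in $\tN$; $(3)$ $f_k(O\setminus D)\ge f_k(O)-14p\tau_k$ for all $k$; and $(4)$ $\bC_j(O\setminus D)\ge1-5\theta$ for all $j\in Z$.
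\end{defn}

The set $D$ is provided by the following lemma, which is used only in the analysis.

\begin{lemma}\label{lem:slack}
Let $U\subseteq\cN$ and let $\bB$ be a non-negative light matrix with columns indexed by $U$. There are disjoint $Y,D\subseteq U$ with $|Y|\le10p/\theta$ and $|D|\le14p$ such that: $(a)$ $\sum_i\bP_{i,\ell}/\bP_i(D)\le1/6$ for all $\ell\in U\setminus(Y\cup D)$; and $(b)$ $\bB_j(D)\le\theta\,\bB_j(U)+4$ for every row $j$.
\end{lemma}
\begin{proof}
Let $\lambda=10/\theta$. If $p=0$ take $Y=D=\varnothing$, and if $|U|\le p\lambda$ take $Y=U$ and $D=\varnothing$. In the remaining case, assume first that all entries of $\bP$ are positive. For $z\in\R^p$ define
\[
s_\ell(z)=\sum_i\bP_{i,\ell}\,\e^{z_i},\qquad
\Gamma(z)=\sum_{\ell\in U}\max\{0,\ln s_\ell(z)\}-\lambda\sum_i z_i .
\]
The function $\Gamma$ is convex. With $z^*=\max\{0,z_1,\dots,z_p\}$, it is at least $(|U|-p\lambda)z^*+\lambda\sum_i(z^*-z_i)$ minus a constant. This tends to infinity with $\|z\|$, so $\Gamma$ has a minimizer $z$.

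Write $s_\ell=s_\ell(z)$ and $\Pi_{i,\ell}=\bP_{i,\ell}\,\e^{z_i}/s_\ell$. The columns of $\Pi$ sum to $1$, and column $\ell$ is the gradient of $\ln s_\ell$ at $z$. Since $0$ is a subgradient of $\Gamma$ at $z$, there is $\mu\in[0,1]^U$ with $\mu_\ell=1$ whenever $s_\ell>1$, with $\mu_\ell=0$ whenever $s_\ell<1$, and with $\Pi\mu=\lambda\one_p$. Summing the rows gives $\sum_\ell\mu_\ell=p\lambda$. Hence $Y_0=\{\ell:s_\ell>1\}$ has at most $p\lambda$ elements.

Stack $\Pi$ on $\bB$ and divide by $2$ to get a light matrix. Lemma~\ref{lem:bf}, applied to this matrix and the point $\theta\mu$, gives a set $D\subseteq\supp(\mu)$ that satisfies $(b)$ and has $6\le\Pi_i(D)\le14$ for all $i$. Thus $|D|=\sum_i\Pi_i(D)\le14p$. Every $\ell\in D$ has $s_\ell\ge1$, so $\e^{z_i}\bP_i(D)\ge\Pi_i(D)\ge6$. For $\ell\in U\setminus Y_0$ it follows that $\sum_i\bP_{i,\ell}/\bP_i(D)\le s_\ell/6\le1/6$. We take $Y=Y_0\setminus D$.

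If $\bP$ has zero entries, add $\eta>0$ to every entry. One pair $(Y,D)$ works along a sequence $\eta\to0$, and $(a)$ passes to the limit. Indeed, if $\bP_i(D)=0$, then the $i$th term stays bounded only if $\bP_{i,\ell}=0$.
\end{proof}

\begin{lemma}\label{lem:guess}
Every feasible set $O$ has a correct guess.
\end{lemma}
\begin{proof}
For each $k$, let $H_k$ consist of the first $h$ elements that the greedy algorithm for $f_k$ picks from $O$, or of all of $O$ if $|O|<h$. Each $\ell\in O\setminus H_k$ has $f_k(\ell\mid H_k)\le f_k(H_k)/h$.

Start with $X=\bigcup_kH_k$. While some $\ell\in O\setminus X$ has $\sum_{j:\bC_j(X)<1}\bC_{j,\ell}>\theta$, add it to $X$. Since the entries of $\bC$ are at most $1$, each addition raises $\sum_j\min\{2,\bC_j(X)\}$ by more than $\theta$. So there are at most $2c/\theta$ additions. At the end, the rows $\bC_j/\theta$ with $\bC_j(X)<1$ form a light matrix on $U=O\setminus X$. Apply Lemma~\ref{lem:slack} to it and set $E=X\cup Y$.

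The size bounds and property $(1)$ are immediate. Since $H_k\subseteq E$, every $\ell\in O\setminus E$ has $f_k(\ell\mid E)\le\tau_k$. This gives $(3)$, as well as the first condition in~\eqref{eq:filter} for the elements of $\tO$. The second condition is Lemma~\ref{lem:slack}$(a)$. The third follows from the stopping rule, because $j\in Z$ implies $\bC_j(X)<1$. This proves $(2)$. Finally, for $j\in Z$, Lemma~\ref{lem:slack}$(b)$ gives $\bC_j(D)\le\theta\bC_j(O)+4\theta$. Hence $\bC_j(O\setminus D)\ge(1-\theta)\bC_j(O)-4\theta\ge1-5\theta$.
\end{proof}

A guess defines a \emph{residual instance} on $\tN$. Its objectives are $g_k(S)=(f_k(E\cup S)-f_k(E))/\tau_k$, which are unit functions by~\eqref{eq:filter}. (If $\tau_k=0$, the numerator vanishes and $g_k=0$.) Its constraints, which we abbreviate as $\bA x\le b$, are
\begin{align*}
\frac{3}{\bP_i(D)}\sum_{\ell\in\tN}\bP_{i,\ell}\,x_\ell&\le\frac{3\,(1-\bP_i(E)-\bP_i(D))}{\bP_i(D)}&&\text{for all $i$ with }\bP_i(D)>0,\\
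-\frac1{2\theta}\sum_{\ell\in\tN}\bC_{j,\ell}\,x_\ell&\le-\frac{1-5\theta-\bC_j(E)}{2\theta}&&\text{for all }j\in Z.
\end{align*}
The matrix $\bA$ has at most $d$ rows, and it is light by~\eqref{eq:filter}. If the guess is correct for $O$, then $\bA\one_{\tO}\le b$. It suffices to solve the residual instance up to additive errors.

\begin{lemma}\label{lem:reduction}
Let $(E,D)$ be correct for $O$ and let $0\le\alpha\le1-1/\e$. Suppose $S\subseteq\tN$ satisfies $\bA\one_S\le b+3\cdot\one$ and $g_k(S)\ge\alpha g_k(\tO)-\kappa$ for all $k$. Then $E\cup S$ is $\eps$-feasible, and $f_k(E\cup S)\ge\alpha f_k(O)$ for all $k$.
\end{lemma}
\begin{proof}
If $\bP_i(D)>0$, the hypothesis gives $\bP_i(S)\le1-\bP_i(E)$. Otherwise $\bP_i(S)=0$ by~\eqref{eq:filter}, and $\bP_i(E)\le1$ because $E\subseteq O$. For $j\in Z$ we get $\bC_j(E\cup S)\ge1-11\theta=1-\eps$, and the other covering constraints are satisfied by $E$. By Definition~\ref{def:correct}$(3)$,
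\begin{align*}
f_k(E\cup S)&\ge f_k(E)+\alpha\bigl(f_k(O)-14p\tau_k-f_k(E)\bigr)-\kappa\tau_k\\
&\ge\alpha f_k(O)+\frac{f_k(E)}{\e}-(14p+\kappa)\tau_k
=\alpha f_k(O)+\Bigl(\frac1\e-\frac13\Bigr)f_k(E).\qedhere
\end{align*}
\end{proof}

\subsection{Deterministic Rounding}\label{sec:round}

In this subsection, $g_1,\dots,g_t$ are arbitrary unit functions on a ground set $\cN$ of size $n\ge1$, the matrix $\bA$ has at most $d$ rows and entries of any sign, and $m=d+t$. We are given targets $V_1,\dots,V_t\in[0,n]$. If $g_k(\tO)\ge V_k$, then by monotonicity and submodularity the point $x=\one_{\tO}$ satisfies
\begin{equation}\label{eq:cut}
g_k(R)+\sum_{\ell\in\cN}x_\ell\,g_k(\ell\mid R)\ge V_k\qquad\text{for every }R\subseteq\cN.
\end{equation}
Given any $x\in[0,1]^{\cN}$, we will either round it or find one of these inequalities that it violates by more than $1$.

The basic operation is $\textsc{Sparsify}(u,\bB)$, where $u\in[0,1]^{\cN}$ and $\bB$ has at most $d$ rows. It computes a greedy vector $w^k$ of each $g_k$ at $u$ and returns a vertex $u'$ of
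\[
\{u'\in[0,1]^{\cN}:\ \bB u'=\bB u,\ \ip{w^k}{u'}=\ip{w^k}{u}\text{ for all }k\}.
\]
There are at most $m$ equations, so $u'$ is $m$-fractional. By~\eqref{eq:greedy}, $\hat g_k(u')\ge\hat g_k(u)$ for all $k$.

Algorithm~\ref{alg:round} represents its current solution as $\beta+\diag(\one-\beta)u$. The vector $\beta$ is a lower bound that starts at $x$ and decreases, and $u_\ell$ is the relative position of the solution in the interval $[\beta_\ell,1]$. Progress is measured by $\hat g_k(u)$. The vector $z$, indexed by the elements and the objectives, records how far the choices made so far deviate from uniformly random ones.

\begin{algorithm}[ht]
\caption{Rounding of $x\in[0,1]^{\cN}$}\label{alg:round}
\DontPrintSemicolon
$Q\gets(t+1)n^2$, \ $L\gets(n+1)Q$, \ $T\gets n^2Q$\;
$\beta\gets x$, \ $u\gets0$, \ $z\gets0\in\R^{\cN}\times\R^t$\;
\For{$s=1,\dots,T$}{
 $R\gets\supp(u)$\;
 \lIf{$g_k(R)+\sum_\ell x_\ell\, g_k(\ell\mid R)<V_k-1$ for some $k$}{\Return $(k,R)$}
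 Let $a(\ell)=\bigl(\one_\ell,\ x_\ell g_1(\ell\mid R),\dots,x_\ell g_t(\ell\mid R)\bigr)$ for $\ell\in\cN$, and $\bar a=\frac1n\sum_\ell a(\ell)$\;
 Choose $\ell$ with $\ip{z}{a(\ell)-\bar a}\le0$, and set $z\gets z+a(\ell)-\bar a$\;
 $\beta'\gets\beta_\ell-x_\ell/L$, \ $u_\ell\gets1-(1-u_\ell)(1-\beta_\ell)/(1-\beta')$, \ $\beta_\ell\gets\beta'$\label{line:lower}\;
 $u\gets\textsc{Sparsify}(u,\bA\diag(\one-\beta))$\label{line:sparse}\;
}
\Return $y=\textsc{Sparsify}(\beta+\diag(\one-\beta)u,\ \bA)$\;
\end{algorithm}

\begin{lemma}\label{lem:round}
Algorithm~\ref{alg:round} runs in polynomial time. If it returns a vector $y$, then $y\in[0,1]^{\cN}$ is $m$-fractional, $\bA y=\bA x$, and $g_k(\ones(y))\ge(1-1/\e)V_k-2m-3$ for all $k$.
\end{lemma}
\begin{proof}
\emph{The choices are balanced.} The vectors $a(\ell)-\bar a$ sum to zero, so a valid choice of $\ell$ exists. Each has squared norm at most $t+1$. Thus every iteration raises $\|z\|^2$ by at most $t+1$, and at all times
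\begin{equation}\label{eq:z}
\|z\|\le\sqrt{(t+1)T}=Q.
\end{equation}
After $s$ iterations, the element $\ell$ has been chosen $s/n+z_\ell\le nQ+Q=L$ times. Hence $0\le\beta\le x$ throughout.

\emph{The constraints are preserved.} In line~\ref{line:lower} we have $\beta'\le(1-1/L)x_\ell<1$, so the update is well defined. It does not decrease $u_\ell$, keeps $u_\ell\le 1$, and preserves $(1-u_\ell)(1-\beta_\ell)$. It therefore leaves the vector $\beta+\diag(\one-\beta)u$ unchanged. Line~\ref{line:sparse} preserves the image of this vector under $\bA$. The vector starts at $x$, so $\bA y=\bA x$.

\emph{The value.} Fix $k$ and write $g=g_k$. We claim that line~\ref{line:lower} raises $\hat g(u)$ by at least $x_\ell\, g(\ell\mid R)/L$. If $\ell\in R$, this quantity is zero and the claim follows from monotonicity. If $\ell\notin R$, then $u_\ell$ rises from $0$ to $(x_\ell/L)/(1-\beta')\ge x_\ell/L$. So $\ell$ enters every level set whose threshold lies in $(0,x_\ell/L]$. These level sets are subsets of $R$, and the claim follows from submodularity.

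Let $\varphi_s$ be the value of $\hat g(u)-z_k/L$ after $s$ iterations, where $z_k$ is the coordinate of $z$ belonging to $g_k$. Then $\varphi_0=0$, and $|z_k|/L\le1/2$ by~\eqref{eq:z}. At the start of iteration $s$ the vector $u$ is $m$-fractional, so~\eqref{eq:sandwich} gives $g(R)\le\varphi_{s-1}+m+1/2$. Put $W=V_k-m-3/2$. Line~\ref{line:sparse} does not decrease $\hat g(u)$, and the algorithm did not return $(k,R)$. Together with the claim this gives
\[
\varphi_s-\varphi_{s-1}\ \ge\ \frac1{nL}\sum_{\ell}x_\ell\, g(\ell\mid R)\ \ge\ \frac{V_k-1-g(R)}{nL}\ \ge\ \frac{W-\varphi_{s-1}}{nL}.
\]
If $W<0$, the bound in the lemma is negative and there is nothing to prove. Otherwise, since $T/(nL)=n/(n+1)$ and $W\le n$,
\[
W-\varphi_T\le\Bigl(1-\frac1{nL}\Bigr)^{T}W\le\e^{-n/(n+1)}\,W\le\Bigl(\frac1\e+\frac1{n+1}\Bigr)W\le\frac W\e+1 .
\]
The final $u$ thus has $\hat g(u)\ge(1-1/\e)W-3/2\ge(1-1/\e)V_k-m-3$. As $\beta+\diag(\one-\beta)u\ge u$, we get $\hat g(y)\ge\hat g(u)$. Passing to $\ones(y)$ loses at most $m$ more, by~\eqref{eq:sandwich}.

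\emph{Running time.} There are $T=(t+1)n^4$ iterations. The entries of $\beta$, of $z$ and of the greedy vectors have polynomial length. Each update of $u$ multiplies a common denominator of its entries by an integer whose length is polynomial and independent of the length of $u$; for line~\ref{line:sparse} this is Cramer's rule. So all numbers keep polynomial length.
\end{proof}

\begin{lemma}\label{lem:additive}
There is a deterministic polynomial time algorithm with the following guarantee. If some $\tO\subseteq\cN$ satisfies $\bA\one_{\tO}\le b$ and $g_k(\tO)\ge V_k$ for all $k$, it returns an $m$-fractional $y\in[0,1]^{\cN}$ with $\bA y\le b$ and $g_k(\ones(y))\ge(1-1/\e)V_k-2m-3$ for all $k$.
\end{lemma}
\begin{proof}
Start with $\cK=\{x\in[0,1]^{\cN}:\bA x\le b\}$. While $\cK\neq\varnothing$, compute its point $x$ of minimum norm and run Algorithm~\ref{alg:round} on $x$. Finding $x$ is a convex quadratic program, which can be solved exactly in polynomial time~\cite{KTK}. If a vector $y$ is returned, output it. If a pair $(k,R)$ is returned, add the corresponding inequality~\eqref{eq:cut} to $\cK$ and repeat. If $\tO$ exists, then $\one_{\tO}$ always remains in $\cK$, so the loop can end only with an output.

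Let $x$ and $x'$ be consecutive minimum norm points. The added inequality has coefficients in $[0,1]$, holds at $x'$, and fails at $x$ by more than $1$. By Cauchy--Schwarz, $\|x'-x\|^2>1/n$. Since $x'$ lies in the convex set on which $x$ has minimum norm, $\|x'\|^2\ge\|x\|^2+\|x'-x\|^2$. Squared norms in the cube are at most $n$, so there are at most $n^2+1$ rounds.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:multi}]
Go over all guesses $(E,D)$ and all targets $V\in\{0,1,\dots,|\tN|\}^t$. Run the algorithm of Lemma~\ref{lem:additive} on the residual instance, and round its output $y$, if there is one, to a set $S$ by Lemma~\ref{lem:bf}. (If $\tN=\varnothing$, take $S=\varnothing$.) Put $E\cup S$ on the list if it is $\eps$-feasible. There are $n^{O(th+d/\eps)}$ iterations, each taking polynomial time.

Let $O$ be feasible. Consider a guess that is correct for $O$, which exists by Lemma~\ref{lem:guess}, and the targets $V_k=\lfloor g_k(\tO)\rfloor$. In this iteration $\bA\one_S\le b+2\cdot\one$ and $S\supseteq\ones(y)$, so
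\[
g_k(S)\ge(1-1/\e)g_k(\tO)-2(d+t)-4\ge(1-1/\e)g_k(\tO)-\kappa .
\]
By Lemma~\ref{lem:reduction}, $E\cup S$ is on the list and $f_k(E\cup S)\ge(1-1/\e)f_k(O)$ for all $k$. For $t=1$ we output the most valuable set on the list.
\end{proof}

\section{Extensions: Matroid Independence and Exact Feasibility}

\subsection{Matroid Independence}

The preprocessing of Section~\ref{sec:pre} applies unchanged, with $t=1$. We replace the rounding by a local search over nearly integral points of the matroid polytope.

\begin{lemma}\label{lem:local}
Let $\Phi$ be a unit function and $\cM$ a matroid on $n$ elements, and let $\bA$ be light with at most $d$ rows. Suppose $\cK=\{x\in\cP(\cM):\bA x\le b\}$ is non-empty. In deterministic polynomial time one can find a $2d$-fractional $y\in\cP(\cM)$ with $\bA y\le b+\one$ such that $S=\ones(y)$ and $R=\supp(y)$ satisfy
\begin{equation}\label{eq:local}
\sum_{\ell}x_\ell\,\Phi(\ell\mid R)-\sum_{\ell\in S}\Phi(\ell\mid S\setminus\{\ell\})\le2d+1\qquad\text{for all }x\in\cK.
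\end{equation}
\end{lemma}
\begin{proof}
Let $\Psi(y)=\hat\Phi(y)-n\|(\bA y-b)^+\|^2$, where $(\cdot)^+$ is the coordinatewise positive part, and let $\eta=1/(16n^3)$. An \emph{exchange} is a vector of the form $\one_\ell$, $-\one_{\ell'}$ or $\one_\ell-\one_{\ell'}$. Start from a vertex $y$ of $\cK$. While there is an exchange $v$ with
\begin{equation}\label{eq:improve}
y+\eta v\in\cP(\cM)\qquad\text{and}\qquad\Psi(y+\eta v)\ge\Psi(y)+\frac{\eta}{4n^2},
\end{equation}
let $y'=y+\eta v$, take a greedy vector of $\Phi$ at $y'$, and replace $y$ by a vertex of $\{x\in\cP(\cM):\bA x=\bA y'\}$ that maximizes the inner product with it. By~\eqref{eq:greedy}, the new $y$ has $\Psi(y)\ge\Psi(y')$. By Theorem~\ref{thm:face}, $y$ is always $2d$-fractional.

Throughout we have $0\le\Psi(y)\le\hat\Phi(y)\le n$. Hence there are at most $64n^6$ iterations, and $r=(\bA y-b)^+$ satisfies $\|r\|\le1$. Numbers keep polynomial length as in Lemma~\ref{lem:round}. It remains to prove~\eqref{eq:local} for the final $y$.

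Define $w\in[0,1]^n$ by $w_\ell=\Phi(\ell\mid S\setminus\{\ell\})$ for $\ell\in S$ and $w_\ell=\Phi(\ell\mid R)$ for $\ell\notin R$. On $R\setminus S$, let $w$ agree with a fixed greedy vector at $y$. Let $v$ be an exchange with $y+\eta v\in[0,1]^n$. It lowers at most one coordinate, which lies in $R$, and raises at most one, which lies outside $S$. Break ties so that the lowered coordinate is last among the ones if it lies in $S$, and the raised coordinate is first among the zeros if it lies outside $R$. The resulting greedy vector agrees with $w$ on the support of $v$, so $\hat\Phi(y+\eta v)\ge\hat\Phi(y)+\eta\ip wv$. Moreover, $\|(\bA y-b+\eta\bA v)^+\|\le\|r+\eta\bA v\|$ and $\|\bA v\|\le2$. With $\tilde w=w-2n\bA^{\top}r$ we obtain
\begin{equation}\label{eq:step}
\Psi(y+\eta v)\ge\Psi(y)+\eta\ip{\tilde w}{v}-4n\eta^2 .
\end{equation}
Note also that $|\ip{\tilde w}{v}|\le1+4n\le5n$ for every exchange $v$.

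We claim that $\ip{\tilde w}{\one_J-y}\le1$ for every independent set $J$. Suppose not, and write $y=\sum_{a=1}^{n+1}\lambda_a\one_{I_a}$ as a convex combination of independent sets. Each $\one_J-\one_{I_a}$ is a sum of at most $n$ exchanges $v$ with $\one_{I_a}+v\in\cP(\cM)$. This is Brualdi's bijective exchange property~\cite{Bru}, applied after padding both sets to bases with dummy elements. So some such pair $(a,v)$ has
\[
\lambda_a\ip{\tilde w}{v}>\frac1{n(n+1)}\ge\frac1{2n^2}.
\]
Then $\lambda_a>1/(10n^3)>\eta$, which gives $y+\eta v\in\cP(\cM)$. Also $\ip{\tilde w}{v}>1/(2n^2)$, so~\eqref{eq:step} gives~\eqref{eq:improve}. This contradicts termination and proves the claim.

For $x\in\cK$ we have $\ip{r}{\bA(x-y)}\le\ip{r}{b-\bA y}\le0$. Therefore $\ip{w}{x-y}\le\ip{\tilde w}{x-y}\le1$. Now~\eqref{eq:local} follows from $\ip wx\ge\sum_\ell x_\ell\Phi(\ell\mid R)$ and $\ip wy\le\sum_{\ell\in S}w_\ell+2d$.
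\end{proof}

We apply Lemma~\ref{lem:local} to a rescaling of the potential of Buchbinder and Feldman~\cite{BF1}. Let $g$ be a unit function on $\cN$, and let $q\ge1$ be an integer. For $S\subseteq\cN\times[q]$ and $J\subseteq[q]$, let $S_J=\{\ell:(\ell,j)\in S\text{ for some }j\in J\}$. Define
\[
\phi_i(S)=\E_{|J|=i}\bigl[g(S_J)\bigr],\qquad
\gamma_i=\Bigl(1+\frac1q\Bigr)^{i-1-q},\qquad
\Phi(S)=\sum_{i=1}^q\frac{\gamma_i}{i}\,\phi_i(S),
\]
where $J$ is uniform among the subsets of size $i$. Since $\gamma_i/q=\gamma_{i+1}-\gamma_i$, the number $\alpha_q=\frac1q\sum_{i=1}^q\gamma_i$ equals $1-(1+1/q)^{-q}$. Thus $1-1/\e-1/q\le\alpha_q\le1-1/\e$. The function $\Phi$ is monotone and submodular, and its singleton values are at most $\alpha_q$, so it is a unit function. The next lemma is the analysis of~\cite{BF1}, with room for fractional elements.

\begin{lemma}\label{lem:potential}
For $S\subseteq R\subseteq\cN\times[q]$ and $\tO\subseteq\cN$,
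\[
\frac1q\sum_{o\in\tO\times[q]}\Phi(o\mid R)-\sum_{s\in S}\Phi(s\mid S\setminus\{s\})\ \ge\ \alpha_q\bigl(g(\tO)-|R\setminus S|\bigr)-g(S_{[q]}).
\]
\end{lemma}
\begin{proof}
For each $i\in[q]$, submodularity and monotonicity give
\begin{align*}
\frac1q\sum_{o\in\tO\times[q]}\phi_i(o\mid R)&=\frac iq\,\E_{|J|=i}\sum_{\ell\in\tO}g(\ell\mid R_J)\ \ge\ \frac iq\bigl(g(\tO)-\phi_i(S)-|R\setminus S|\bigr),\\
\sum_{s\in S}\phi_i(s\mid S\setminus\{s\})&\le\E_{|J|=i}\sum_{j\in J}\bigl(g(S_J)-g(S_{J\setminus\{j\}})\bigr)=i\bigl(\phi_i(S)-\phi_{i-1}(S)\bigr).
\end{align*}
Subtract, multiply by $\gamma_i/i$ and sum over $i$. The left-hand side of the lemma is then at least
\[
\alpha_q\bigl(g(\tO)-|R\setminus S|\bigr)-\sum_{i=1}^q\bigl(\gamma_{i+1}\phi_i(S)-\gamma_i\phi_{i-1}(S)\bigr).
\]
The last sum telescopes to $\phi_q(S)=g(S_{[q]})$, because $\gamma_{q+1}=1$ and $\phi_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
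Go over all guesses $(E,D)$ with $E$ independent. For each one we compute a candidate as below, abandoning the guess if a hypothesis of Lemma~\ref{lem:local} fails. We output the best independent $\eps$-feasible candidate. It suffices to analyze a guess that is correct for $O$. If $\tN=\varnothing$, the candidate is $E$ and Lemma~\ref{lem:reduction} applies directly.

Let $g$ be the residual objective. Contract $E$ in $\cM$, restrict to $\tN$, and replace every element by $q$ parallel copies, each with the same column of $\bA$. The point $x=\frac1q\one_{\tO\times[q]}$ lies in the resulting polytope $\cK$. Apply Lemma~\ref{lem:local} to $\Phi$, and round its output $y$ to an independent set $I$ by Lemma~\ref{lem:bf}. Since $I$ contains at most one copy of each element, its projection $S'=I_{[q]}$ satisfies $\bA\one_{S'}\le b+3\cdot\one$, and the candidate $E\cup S'$ is independent in $\cM$. By~\eqref{eq:local}, Lemma~\ref{lem:potential} and $I\supseteq\ones(y)$,
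\[
g(S')\ge\alpha_q\,g(\tO)-4d-1 .
\]
Lemma~\ref{lem:reduction} now gives the ratio $\alpha_q$. Evaluating $\Phi$ takes $2^q$ queries, so $q=\lceil1/\delta\rceil$ proves the deterministic statement.

For the randomized statement take $q=n$. Replace each expectation $\phi_i$ by an average over $O(n^6)$ independent samples of $J$, drawn once in advance. The resulting function $\tilde\Phi$ is monotone and submodular, and can be evaluated in polynomial time. The functions $\phi_i$ have at most $n^32^{n^2}$ marginal values in total, each the mean of a $[0,1]$-valued variable. By Hoeffding's inequality and a union bound, with probability at least $1-2^{-n}$ all of them are estimated to within $1/(3n^2)$.

In this event, all marginal values of $\tilde\Phi$ and $\Phi$ differ by at most $1/(3n)$. Since $\alpha_q<2/3$, the function $\tilde\Phi$ is a unit function, and we apply Lemma~\ref{lem:local} to it instead. As $\|x\|_1\le n$ and $|\ones(y)|\le n$, inequality~\eqref{eq:local} holds for $\Phi$ with right-hand side $2d+2$. Using $g(\tO)\le n$, we conclude that
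\[
g(S')\ge\alpha_n\,g(\tO)-4d-2\ge(1-1/\e)\,g(\tO)-4d-3 .
\]
Lemma~\ref{lem:reduction} with $\alpha=1-1/\e$ completes the proof.
\end{proof}

\subsection{A Cardinality Constraint and a Covering Constraint}

Lemma~\ref{lem:additive} satisfies its linear constraints exactly. In this special case the final rounding can do so as well.

\begin{proof}[Proof of Theorem~\ref{thm:card}]
Let the constraints be $|S|\le r$ and $\bC_1(S)\ge1$, with $r$ an integer. If $|O|\le30$, exhaustive search finds $O$. Otherwise enumerate the set $E$ of the first $30$ elements that the greedy algorithm picks from $O$. Let $\tau=f(E)/30$, keep the elements $\ell\notin E$ with $f(\ell\mid E)\le\tau$, and let $g(S)=(f(E\cup S)-f(E))/\tau$. All of $\tO=O\setminus E$ is kept.

Enumerate $V=\lfloor g(\tO)\rfloor$ and apply Lemma~\ref{lem:additive}, with $m=3$, to the constraints $\sum_\ell y_\ell\le r-30$ and $\sum_\ell\bC_{1,\ell}y_\ell\ge1-\bC_1(E)$. This gives $g(\ones(y))\ge(1-1/\e)g(\tO)-10$. Let $\mu$ be the sum of the fractional coordinates of $y$. Let $S$ consist of $\ones(y)$ and the $\lceil\mu\rceil$ fractional elements with the largest covering coefficients. Then $|S|=\lceil\sum_\ell y_\ell\rceil\le r-30$ and $\bC_1(S)\ge\sum_\ell\bC_{1,\ell}y_\ell$, so $E\cup S$ is feasible. Its value is at least
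\[
f(E)+(1-1/\e)\bigl(f(O)-f(E)\bigr)-10\tau\ge(1-1/\e)f(O).
\]
We output the best feasible set found during the enumeration.
\end{proof}

\end{document}
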